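\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,enumitem,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tsp}{\mathrm{tsp}}

\title{\Large Improved Approximation for the $k$-Delivery Traveling Salesman Problem Using Reflected Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-delivery Traveling Salesman Problem ($k$-delivery TSP)},
a metric space contains $n$ clients that each supply one item and $n$
clients that each request one item. The items are identical. The task is
to find a shortest closed route on which a vehicle holding at most $k$
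items meets all requests, without ever storing an item along the way.

The problem contains both metric TSP and unit-demand capacitated vehicle
routing. For general capacity, the $5$-approximation of Charikar, Khuller,
and Raghavachari~\cite{CKR01} stood for more than two decades, until He and
Zhang~\cite{HZ26} recently lowered the ratio to $4$.

We give a deterministic polynomial-time $13/4$-approximation.
The algorithm follows a TSP tour with the load reduced modulo $k$, and
matches the places where this load jumps between $0$ and $k$.
The result is a collection of closed walks. We join them at no cost by
running some of them backwards with the complementary load.
When the vehicle must start empty at a prescribed depot, we obtain the
ratio $7/2$: a tour from weighted graphic matroid parity has a discount
that pays for reaching the depot.
We also prove that intermediate storage shortens an optimal route by a
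factor of at most $2-1/k$, improving the bound of $4$ in~\cite{CKR01}.
\end{abstract}

\section{Introduction}
In the \emph{$k$-delivery Traveling Salesman Problem ($k$-delivery TSP)},
we have a set $V$ of $2n$ clients, a symmetric metric $c$, and an integer
capacity $k\ge1$. Half of the clients are \emph{pickups}, with
$\sigma_v=1$, and half are \emph{deliveries}, with $\sigma_v=-1$.
A vehicle starts empty at a point of its choice, serves each client once,
and returns to that point. Serving $v$ changes its load by $\sigma_v$,
and the load must stay between $0$ and $k$. We write $\opt$ for the least
possible travel cost. The problem describes the redistribution of a single
commodity, such as shared bicycles or empty containers, by one vehicle.

For $k\ge n$, every tour is feasible from a suitable starting point, so
the problem contains the metric \emph{Traveling Salesman Problem (TSP)}
and is NP-hard. If all pickups share one location, it becomes the
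unit-demand \emph{Capacitated Vehicle Routing Problem (CVRP)}.

The standard method for both CVRP and $k$-delivery TSP is
\emph{tour partitioning}~\cite{HR85}. One computes an $\alpha$-approximate
TSP tour, with $\alpha=3/2$ for Christofides' algorithm~\cite{Chr22}, and
cuts it according to the capacity. In CVRP, each piece is attached to the
depot, which gives the ratio $\alpha+1$. In $k$-delivery TSP there is no
common source. Pieces with a surplus have to be matched to pieces with a
deficit, and a single vehicle has to reach every piece with the right load.
Chalasani and Motwani~\cite{CM99} obtained the first constant ratio, $9.5$.
Anily and Bramel~\cite{AB99} obtained $7-3/k$, and Charikar, Khuller, and
Raghavachari~\cite{CKR01} obtained $5$.

Very recently, He and Zhang~\cite{HZ26} rearranged the segments and
matching edges so that they are traversed fewer times, and obtained a
$4$-approximation. To our knowledge, this is the best previous ratio for
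general capacity. We prove the following bound. Put
\begin{equation}\label{eq:eta}
\eta_k=\frac1{k^2}\left\lfloor\frac{(k-1)^2}{4}\right\rfloor<\frac14.
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
Algorithm~\ref{alg:main} is a deterministic polynomial-time
$13/4$-approximation for $k$-delivery TSP. More precisely, when it is run
with an $\alpha$-approximate TSP tour, its ratio is at most
\[
1+\alpha(1+2\eta_k).
\]
\end{theorem}

For $\alpha=3/2$, the ratio is $5/2$ at $k=2$ and at most $3$ for $k\le6$.
Any improvement in $\alpha$, such as that of Karlin, Klein, and
Oveis Gharan~\cite{KKO23}, carries over. In the Euclidean plane, Arora's
approximation scheme~\cite{Arora98} gives the ratio $5/2+\varepsilon$.

We also consider \emph{rooted $k$-delivery TSP}, where the vehicle must
start and finish empty at a given depot $r$ that holds no items.

\begin{theorem}\label{thm:rooted}
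Algorithm~\ref{alg:rooted} is a deterministic polynomial-time
$7/2$-approximation for rooted $k$-delivery TSP.
\end{theorem}

A \emph{preemptive} route may set items down and collect them later.
Charikar et al.~\cite{CKR01} showed that $\opt$ is at most four times the
cost of an optimal preemptive route. Our construction halves this bound.

\begin{theorem}\label{thm:gap}
In every instance of $k$-delivery TSP, $\opt$ is at most $2-1/k$ times the
cost of any preemptive route.
\end{theorem}

\subsection{Related work}
For $k=1$, a route alternates between pickups and deliveries.
The swapping algorithm of Anily and Hassin~\cite{AH92} gives the ratio
$5/2$ in this case. Chalasani and Motwani~\cite{CM99} reached the ratio $2$
by matroid intersection. Theorem~\ref{thm:main} does not improve this
special case.

For unit-demand CVRP, Blauth, Traub, and Vygen~\cite{BTV23} first improved
on $\alpha+1$ by a constant. Zhao and Xiao~\cite{ZX26} then obtained the
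ratio $2$ from a tour built by \emph{weighted graphic matroid parity}.
For unsplittable demands, Wang~\cite{Wang26} combined that tour with client
prices from the $\delta$-tank theorem of Friggstad et al.~\cite{FMRS25} and
with routes selected using quota trees, and obtained the ratio $5/2$.
All of these algorithms use the fact that every item comes from one depot.

The \emph{one-commodity pickup-and-delivery TSP} allows arbitrary supplies
and requests. Hern\'andez-P\'erez and Salazar-Gonz\'alez~\cite{HS04}
studied exact algorithms for it. If each item instead has its own
destination, one obtains the \emph{dial-a-ride problem}; see Charikar and
Raghavachari~\cite{CR98}.

\subsection{Our approach}
Our cost accounting resembles that of Wang~\cite{Wang26}. There, a solution is
bounded by the cost of a tour plus explicit prices that come from a shifted
partition of the tour. The distances to the depot that appear in the
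prices are then cancelled against a negative term in the tour bound of
Zhao and Xiao~\cite{ZX26}. We use prices for both of our algorithms, and
the cancellation for the rooted one. The quota trees and local search
of~\cite{Wang26} deal with large unsplittable demands, and are not needed
for unit items.

Fix a tour $T$ and an offset $\theta$. Add $\theta$ to the running sum of
the values $\sigma_v$ along $T$, and reduce it modulo $k$. This assigns a
load in $\{0,\ldots,k\}$ to each edge. The loads are consistent except at
\emph{breaks}, where they jump between $k$ and $0$. Cutting a tour in this
way, and matching surpluses to deficits, goes back to the earlier
algorithms~\cite{AB99,CKR01}. We match each jump from $k$ to $0$ with a
jump from $0$ to $k$. For each pair, we add one full trip and one empty
trip in the opposite direction. This repairs all loads, but it can split
the tour into many closed walks. The walks that meet at a break cannot be
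concatenated directly, because one is full there and the other is empty.

We resolve this by \emph{reflection}. If a closed walk is run backwards and
every load $x$ is replaced by $k-x$, it remains feasible and serves the same
clients. That a feasible tour can be reversed is familiar from the
one-commodity literature; see, for example,~\cite{HS04}. The point here is
that each closed walk can be reflected separately, which turns full into
empty wherever needed. Lemma~\ref{lem:recovery} therefore produces one walk
that costs only $c(T)$ plus twice the matching.

It remains to price the matching. Let $D\le\opt$ be the \emph{flow lower
bound}, which takes the place of the radial bound for CVRP. We move the
items from the pickups to the deliveries optimally, and correct the
difference between this flow and the breaks along the edges of $T$.
Subtracting a constant load does not affect this correction, so an edge
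with load $a$ needs to carry only $|a-k/2|$. Its price is therefore at most
$(2/k)|a-k/2|$ times its cost. The average of this factor over all offsets
is below $1/2$, which gives
\[
\frac32c(T)+D\le\frac{13}4\opt.
\]

With a prescribed depot, the offset cannot be chosen freely, since the
depot must be visited at load $0$ or $k$. We compare two offsets. The first
satisfies this condition. The second has complementary prices, but needs
a round trip from the depot, of cost at most $2\rho$, where $\rho$ is the
largest distance from the depot to a client. The better of the two routes
costs at most $\frac32c(T)+D+\rho$. The tour of Zhao and Xiao satisfies
$c(T)\le2\opt_r-2\rho$, where $\opt_r$ is the rooted optimum. Applying this
bound to $\frac12c(T)$ cancels $\rho$ and leaves the ratio $\alpha+2$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Problem and notation}
\begin{definition}[\textsc{$k$-Delivery TSP}]\label{def:problem}
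An instance consists of:
\begin{itemize}[nosep]
\item a finite set $U$ with rational symmetric metric costs $c$, where
distinct points may have distance zero,
\item a client set $V\subseteq U$ with $|V|=2n\ge2$,
\item values $\sigma_v\in\{-1,1\}$ for $v\in V$, with sum zero,
\item an integer capacity $k\ge1$.
\end{itemize}
A \emph{service tour} is a closed walk $T=(v_0,\ldots,v_{N-1},v_0)$ in $U$
with one designated visit to each client. Put $s_i=\sigma_{v_i}$ if visit
$i$ is designated, and $s_i=0$ otherwise. Put $P_i=s_0+\cdots+s_i$.
The service tour is a \emph{route} if $0\le P_i\le k$ for all $i$.
The minimum cost of a route is $\opt$.
In the rooted problem, a depot $r\in U\setminus V$ is also given, and
$\opt_r$ is the minimum cost of a route with $v_0=r$.
\end{definition}

By the triangle inequality, the algorithms may take $U=V$, or
$U=V\cup\{r\}$ in the rooted problem. Other points matter only in
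Appendix~\ref{app:gap}. Set $\sigma_u=0$ for $u\notin V$.
In the rooted problem, write $\rho=\max_{v\in V}c(r,v)$.

Indices along a service tour are taken modulo $N$. Since $P_{N-1}=0$, we
have $P_i=P_{i-1}+s_i$ for every $i$. Write $c_i=c(v_i,v_{i+1})$ and
$c(T)=\sum_ic_i$. Let $\chi_u\in\mathbb R^U$ be the unit vector of $u$.
For $x\in\mathbb R^N$, define
\begin{equation}\label{eq:boundary}
\partial x=\sum_ix_i(\chi_{v_i}-\chi_{v_{i+1}})
=\sum_i(x_i-x_{i-1})\chi_{v_i}.
\end{equation}
This is the net outflow when $x_i$ units are sent along the $i$th edge of
$T$. Constant vectors have net outflow zero, and $\partial P=\sigma$.

\subsection{Transport costs}
For $b\in\mathbb R^U$ with sum zero, let $\tau(b)$ be the minimum cost of a
nonnegative flow on the complete directed graph on $U$ whose net outflow is
$b$. The arc $(u,v)$ has unit cost $c(u,v)$ and no capacity.
We use that minimum-cost flow problems with integer supplies and capacities
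have integer optimal solutions, which can be found in polynomial
time~\cite{Sch03}.

\begin{lemma}\label{lem:transport}
Transport costs have the following properties.
\begin{enumerate}[nosep]
\item[(i)] $\tau(b+b')\le\tau(b)+\tau(b')$, and
$\tau(\lambda b)=|\lambda|\,\tau(b)$ for $\lambda\in\mathbb R$.
\item[(ii)] For every service tour, $x\in\mathbb R^N$, and
$\gamma\in\mathbb R$, we have $\tau(\partial x)\le\sum_ic_i|x_i-\gamma|$.
\item[(iii)] Let $b$ be integer. Take $b_u$ positive copies of each $u$
with $b_u>0$, and $-b_u$ negative copies of each $u$ with $b_u<0$.
Then $\tau(b)$ is the minimum cost of a perfect matching between the
positive and negative copies.
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:transport} for the proof.
Apply part~(ii) to any route, with $x=P$ and $\gamma=k/2$.
Since $|P_i-k/2|\le k/2$, we obtain the flow lower bound, which is standard
for this problem~\cite{CM99,CKR01}:
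\begin{equation}\label{eq:flow-bound}
D:=\frac2k\,\tau(\sigma)\le\opt\le\opt_r.
\end{equation}

\subsection{Tours}
Let $\tsp(X)$ be the minimum cost of a TSP tour on $X\subseteq U$.
Shortcutting an optimal route gives $\tsp(V)\le\opt$ and
$\tsp(V\cup\{r\})\le\opt_r$. We regard a TSP tour as a service tour whose
client visits are all designated. Christofides' algorithm~\cite{Chr22}
finds a TSP tour on $X$ of cost at most $\frac32\tsp(X)$.
The rooted algorithm also uses the following tour.

\begin{theorem}[Zhao and Xiao~{\cite[Lemma~7]{ZX26}}]\label{thm:parity}
There is a deterministic $O(n^7)$-time algorithm that returns a TSP tour
$T$ on $V\cup\{r\}$ such that, for every partition $\mathcal P$ of $V$,
\[
c(T)\le\sum_{B\in\mathcal P}
\Bigl(2\,\tsp(B\cup\{r\})-2\max_{v\in B}c(r,v)\Bigr).
\]
\end{theorem}

The partition with one part gives
\begin{equation}\label{eq:discount}
c(T)\le2\opt_r-2\rho.
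\end{equation}

\section{The algorithm}\label{sec:algorithm}
\subsection{Main algorithm}
Let $T$ be a service tour and let $\theta\in\{0,\ldots,k-1\}$.
A \emph{load vector} for the offset $\theta$ is a vector
$x\in\{0,\ldots,k\}^N$ with $x_i\equiv P_i+\theta\pmod k$ for all $i$.
Its \emph{break vector} is
\begin{equation}\label{eq:breaks}
t(x)=\frac{\sigma-\partial x}{k}=\sum_it_i\chi_{v_i},
\qquad t_i=\frac{x_{i-1}+s_i-x_i}{k}.
\end{equation}
Each $t_i$ is an integer because $P_i=P_{i-1}+s_i$, and $|t_i|\le2$.
The entries of $t(x)$ sum to zero.

For each offset, Section~\ref{subsec:partition} chooses a load vector $x$.
Algorithm~\ref{alg:walk} in Section~\ref{sec:reflection} turns $(T,x)$ into
a closed walk of cost $c(T)+2\tau(t(x))$, and Lemma~\ref{lem:read} turns
that walk into a route.

\begin{algorithm}[!htb]
\caption{$13/4$-Approximation for $k$-Delivery TSP}\label{alg:main}
\begin{algorithmic}[1]
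\Require Instance $(V,c,\sigma,k)$.
\Ensure A route of cost at most $(13/4)\opt$.
\State $T\gets$ the tour of Christofides' algorithm on $V$
\If{$k\ge n$}
  \State \Return $T$, started at visit $j+1$, where $j$ minimizes $P_j$
\EndIf
\For{$\theta=0,\ldots,k-1$}
  \State $x\gets$ the load vector of Lemma~\ref{lem:loads} for $(T,\theta)$
  \State $Z_\theta\gets$ Algorithm~\ref{alg:walk} on $(T,x)$
  \State $R_\theta\gets$ the route obtained from $Z_\theta$ by Lemma~\ref{lem:read}(i)
\EndFor
\State \Return a cheapest route $R_\theta$
\end{algorithmic}
\end{algorithm}

\subsection{Tour partitioning}\label{subsec:partition}
Define the residues
\[
a_i=(P_i+\theta)\bmod k\in\{0,\ldots,k-1\}.
\]
A load vector must have $x_i=a_i$ when $a_i\ne0$. When $a_i=0$, both
$x_i=0$ and $x_i=k$ are allowed. The next lemma makes these choices at
least as well as any fractional choice.

\begin{lemma}\label{lem:loads}
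One minimum-cost flow computation gives a load vector $x$ for the offset
$\theta$ with the following property. If $y\in[0,k]^N$ and $y_i=a_i$
whenever $a_i\ne0$, then
\[
\tau(t(x))\le\frac1k\,\tau(\sigma-\partial y).
\]
\end{lemma}

\begin{proof}
We represent the choice between $0$ and $k$ by a free arc of capacity one.

Start with the complete directed graph on $U$. For each $i$ with $a_i=0$,
add an arc from $v_i$ to $v_{i+1}$ with cost zero and capacity one.
Require the net outflow $t(a)$, which is an integer vector because $a$ is a
load vector. Let $\zeta_i$ be the flow on the added arc for $i$, and put
$\zeta_i=0$ if $a_i\ne0$. For fixed $\zeta$, the original arcs must supply
the net outflow $t(a)-\partial\zeta$. The least cost of doing so is
\[
\tau\bigl(t(a)-\partial\zeta\bigr)
=\frac1k\,\tau\bigl(\sigma-\partial(a+k\zeta)\bigr).
\]
Take an integer optimal flow and put $x=a+k\zeta$. Then $x$ is a load
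vector, and the optimal value is $\tau(t(x))$. For $y$ as in the statement,
$(y-a)/k$ is another feasible choice of $\zeta$. This proves the bound.
\end{proof}

\subsection{A prescribed depot}\label{subsec:depot}
In the rooted problem, we start the tour at $v_0=r$, so that $P_0=0$.
For the offset $0$, every load vector then has $x_0\in\{0,k\}$.
Algorithm~\ref{alg:rooted} tests this offset and the offset
$\lfloor k/2\rfloor$.

\begin{algorithm}[!htb]
\caption{$7/2$-Approximation for Rooted $k$-Delivery TSP}\label{alg:rooted}
\begin{algorithmic}[1]
\Require Instance $(V,r,c,\sigma,k)$.
\Ensure A route starting at $r$, of cost at most $(7/2)\opt_r$.
\State Compute tours on $V\cup\{r\}$ by Christofides' algorithm and by Theorem~\ref{thm:parity}
\State $T\gets$ the cheaper of the two tours, with $v_0=r$
\For{$\theta\in\{0,\lfloor k/2\rfloor\}$}
  \State $x\gets$ the load vector of Lemma~\ref{lem:loads} for $(T,\theta)$
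  \State $Z_\theta\gets$ Algorithm~\ref{alg:walk} on $(T,x)$
  \State $R_\theta\gets$ the rooted route obtained from $Z_\theta$ by Lemma~\ref{lem:read}(ii)
\EndFor
\State \Return a cheapest route $R_\theta$
\end{algorithmic}
\end{algorithm}

\section{Routes from reflected walks}\label{sec:reflection}
\subsection{Route construction}
The \emph{state graph} has a node $(u,\ell)$ for every point $u\in U$ and
every load $\ell\in\{0,\ldots,k\}$. It has two kinds of arcs:
\begin{itemize}[nosep]
\item a \emph{travel arc} $(u,\ell)\to(v,\ell)$ of cost $c(u,v)$, for all
$u,v\in U$ and all loads $\ell$,
\item a \emph{service arc} $(v,\ell)\to(v,\ell+\sigma_v)$ of cost zero for
the client $v$, whenever both loads lie in $\{0,\ldots,k\}$.
\end{itemize}
A multiset of arcs is \emph{complete} if it contains exactly one service
arc for each client. It is \emph{balanced} if in-degree equals out-degree
at every node. A closed walk is complete if its multiset of arcs is.

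The nodes $(u,\ell)$ and $(u,k-\ell)$ are \emph{twins}. The
\emph{reflection} of an arc $(u,\ell)\to(v,\ell')$ is
\[
(v,k-\ell')\to(u,k-\ell).
\]
Since $c$ is symmetric, the reflection of a travel arc is a travel arc of
the same cost. The reflection of a service arc for $v$ is
$(v,k-\ell-\sigma_v)\to(v,k-\ell)$, which is again a service arc for $v$.
Hence reflecting all arcs of a closed walk, and reversing their order,
gives a closed walk of the same cost that serves the same clients.
It visits exactly the twins of the nodes on the original walk.

Given a multiset of arcs, identify every node with its twin, ignore the
directions, and delete the nodes that meet no arc. The multiset is
\emph{connected up to reflection} if the resulting graph is connected.

Now let $x$ be a load vector for $T$. For each $i$ with $s_i\ne0$, let
$\ell_i$ be the integer with
\begin{equation}\label{eq:service-load}
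\ell_i\equiv x_{i-1}\pmod k,
\qquad \ell_i,\ \ell_i+s_i\in\{0,\ldots,k\}.
\end{equation}
It exists and is unique: the allowed values are $0,\ldots,k-1$ if $s_i=1$,
and $1,\ldots,k$ if $s_i=-1$. For $s_i=0$, put $\ell_i=x_{i-1}$.

\begin{algorithm}[!htb]
\caption{A Closed Walk from a Load Vector}\label{alg:walk}
\begin{algorithmic}[1]
\Require A service tour $T$ and a load vector $x$.
\Ensure A complete closed walk in the state graph, of cost $c(T)+2\tau(t(x))$.
\State $A\gets$ the travel arcs $(v_i,x_i)\to(v_{i+1},x_i)$, for $i=0,\ldots,N-1$
\State Add to $A$ the service arc $(v_i,\ell_i)\to(v_i,\ell_i+s_i)$ for each $i$ with $s_i\ne0$\label{line:tour}
\State Compute a minimum-cost matching for $b=t(x)$, as in Lemma~\ref{lem:transport}(iii)
\ForAll{matched pairs of a positive copy of $u$ and a negative copy of $v$}
  \State Add to $A$ the travel arcs $(u,k)\to(v,k)$ and $(v,0)\to(u,0)$
\EndFor
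\State Decompose $A$ into closed walks\label{line:decompose}
\While{at least two closed walks remain}
  \State Choose two of them that visit a common node or a pair of twins
  \State Reflect one of the two if they have no common node
  \State Concatenate them at a common node
\EndWhile
\State \Return the remaining closed walk
\end{algorithmic}
\end{algorithm}

\subsection{Feasibility and cost bounds}
The first lemma explains why joining the walks is free.

\begin{lemma}\label{lem:merge}
Let $A$ be complete, balanced, and connected up to reflection.
Then the steps of Algorithm~\ref{alg:walk} from line~\ref{line:decompose}
onward return a complete closed walk of cost $c(A)$. For every node that
meets $A$, the walk visits that node or its twin.
\end{lemma}

\begin{proof}
A balanced multiset of arcs decomposes into closed walks.
After twins are identified and directions are ignored, an arc and its
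reflection become the same edge. Thus reflections and concatenations do
not change the graph obtained by this identification. They also preserve
the total cost and the number of service arcs for each client.

Suppose at least two walks remain. Their images cover a connected graph,
so two of the images share a node. The corresponding walks visit a common
node or a pair of twins. In the second case, they visit a common node after
one of them is reflected. They can therefore be concatenated, and the
number of walks decreases by one. The last walk has all the stated
properties.
\end{proof}

The next lemma checks these conditions for the arcs chosen by the algorithm.

\begin{lemma}\label{lem:recovery}
For every service tour $T$ and load vector $x$, Algorithm~\ref{alg:walk}
returns a complete closed walk of cost $c(T)+2\tau(t(x))$.
This walk visits $(v_0,x_0)$ or $(v_0,k-x_0)$.
\end{lemma}

\begin{proof}
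We use one observation for both balance and connectivity: two loads in
$\{0,\ldots,k\}$ that are congruent modulo $k$ are either equal, or they are
$0$ and $k$.

Let $A_0$ be the multiset of arcs after line~\ref{line:tour}. It is
complete and has cost $c(T)$. The later arcs are travel arcs of total cost
$2\tau(t(x))$, by Lemma~\ref{lem:transport}(iii). Hence the final multiset
$A$ is complete and has the stated cost.

To check balance, write $[u,\ell]$ for the unit vector of the node
$(u,\ell)$. The vector of in-degrees minus out-degrees in $A_0$ is
\begin{equation}\label{eq:imbalance}
\sum_i\Bigl([v_i,x_{i-1}]-[v_i,\ell_i]+[v_i,\ell_i+s_i]-[v_i,x_i]\Bigr).
\end{equation}
When $s_i=0$, the two middle terms cancel, as they should.
We have $x_{i-1}\equiv\ell_i$ and $\ell_i+s_i\equiv x_i$ modulo $k$.
By the observation, congruent loads $\ell,\ell'$ satisfy
\[
[u,\ell]-[u,\ell']=\frac{\ell-\ell'}k\bigl([u,k]-[u,0]\bigr).
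\]
The $i$th term of \eqref{eq:imbalance} is therefore
$t_i([v_i,k]-[v_i,0])$. Thus in-degree minus out-degree equals $t(x)_u$ at
$(u,k)$, equals $-t(x)_u$ at $(u,0)$, and is zero at all other nodes.

If $t(x)_u>0$, the matching adds $t(x)_u$ arcs leaving $(u,k)$ and the same
number entering $(u,0)$. If $t(x)_v<0$, it adds $-t(x)_v$ arcs entering
$(v,k)$ and the same number leaving $(v,0)$. So $A$ is balanced.

To check connectivity, note that the observation makes $(v_i,x_{i-1})$ and
$(v_i,\ell_i)$ equal or twins. The same holds for $(v_i,\ell_i+s_i)$ and
$(v_i,x_i)$. After twins are identified, the arcs of $A_0$ therefore form
one closed walk, in the order of $T$. Each end of an arc added by the
matching has nonzero imbalance in $A_0$, so it meets an arc of $A_0$.
Hence $A$ is connected up to reflection.

Lemma~\ref{lem:merge} now applies. The last claim follows because
$(v_0,x_0)$ meets a travel arc of $A_0$.
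\end{proof}

\begin{lemma}\label{lem:read}
Let $Z$ be a complete closed walk in the state graph.
\begin{enumerate}[nosep]
\item[(i)] We can obtain from $Z$ a route of cost $c(Z)$.
\item[(ii)] If $U=V\cup\{r\}$, we can obtain a route starting at $r$ of
cost at most $c(Z)+2\rho$. If $Z$ visits $(r,0)$ or $(r,k)$, we can obtain
one of cost $c(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u,m)$ be a node of minimum load on $Z$. Start at this node, list the
points of $U$ along $Z$, and designate the visits at which a service arc
is used. Each prefix sum is the current load on $Z$ minus $m$, so it lies
in $[0,k]$. This proves (i).

For (ii), suppose first that $Z$ visits $(r,0)$ or $(r,k)$. Reflect $Z$ if
necessary, so that it visits $(r,0)$. This node has minimum load, and we
start there. Otherwise, travel empty from $r$ to $u$, follow the route
from (i), and return empty to $r$. This adds $2c(r,u)\le2\rho$.
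\end{proof}

\section{Cost analysis}\label{sec:analysis}
Throughout this section, $Z_\theta$ is the walk returned by
Algorithm~\ref{alg:walk} for the load vector of Lemma~\ref{lem:loads}.
Section~\ref{subsec:prices} bounds its cost by $c(T)+D$ plus a price for
each tour edge. Section~\ref{subsec:average} averages the prices over all
offsets. Section~\ref{subsec:two} treats the two offsets of the rooted
algorithm.

\subsection{Edge prices}\label{subsec:prices}
For a \emph{center} $\gamma\in[0,k]$, define the price of a residue $a$ by
\begin{equation}\label{eq:price}
p_\gamma(a)=
\begin{cases}
0,&a=0,\\[2pt]
\frac2k\,|a-\gamma|,&1\le a\le k-1.
\end{cases}
\end{equation}
The center is used only in the analysis.

\begin{lemma}\label{lem:price}
For every offset $\theta$ and every center $\gamma\in[0,k]$,
\[
c(Z_\theta)\le c(T)+D+\sum_ic_i\,p_\gamma\bigl((P_i+\theta)\bmod k\bigr).
\]
\end{lemma}

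\begin{proof}
Put $y_i=a_i$ if $a_i\ne0$, and $y_i=\gamma$ if $a_i=0$.
Lemma~\ref{lem:loads}, followed by parts (i) and (ii) of
Lemma~\ref{lem:transport}, gives
\[
2\tau(t(x))\le\frac2k\,\tau(\sigma-\partial y)
\le\frac2k\,\tau(\sigma)+\frac2k\sum_ic_i|y_i-\gamma|
=D+\sum_ic_i\,p_\gamma(a_i).
\]
By Lemma~\ref{lem:recovery}, $c(Z_\theta)=c(T)+2\tau(t(x))$.
\end{proof}

\subsection{Averaging over offsets}\label{subsec:average}
\begin{lemma}\label{lem:average}
Some offset $\theta\in\{0,\ldots,k-1\}$ satisfies
$c(Z_\theta)\le(1+2\eta_k)\,c(T)+D$.
\end{lemma}

\begin{proof}
Use the center $k/2$ for all offsets. As $\theta$ ranges over
$0,\ldots,k-1$, the residue of a fixed edge takes every value once.
The sum $\sum_{a=1}^{k-1}|a-k/2|$ equals $m(m-1)$ if $k=2m$, and $m^2$ if
$k=2m+1$. In both cases it is $\lfloor(k-1)^2/4\rfloor$. Hence
\[
\frac1k\sum_{a=0}^{k-1}p_{k/2}(a)=2\eta_k.
\]
Average the bound of Lemma~\ref{lem:price} over the offsets, and take an
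offset whose cost is at most the average.
\end{proof}

\subsection{Combining two offsets}\label{subsec:two}
An edge that is expensive for the offset $0$ is cheap for the offset
$\lfloor k/2\rfloor$. The following lemma makes this precise.

\begin{lemma}\label{lem:two}
Let $h=\lfloor k/2\rfloor$. Then $c(Z_0)+c(Z_h)\le3c(T)+2D$.
\end{lemma}

\begin{proof}
Use the center $k/2$ for the offset $0$, and the center $h$ for the
offset $h$. Fix an edge $i$, and put $a=P_i\bmod k$ and
$a'=(a+h)\bmod k$.

If $a+h\le k-1$, then $a<k/2$ and $|a'-h|=a$.
Otherwise $a\ge k/2$ and $|a'-h|=k-a$.
Thus $|a'-h|=\min\{a,k-a\}$ in both cases.
Also $|a-k/2|=k/2-\min\{a,k-a\}$. It follows that
\[
p_{k/2}(a)+p_h(a')\le\frac2k\bigl(|a-k/2|+|a'-h|\bigr)=1.
\]
The two prices of edge $i$ therefore contribute at most $c_i$ in total.
Adding the two bounds from Lemma~\ref{lem:price} proves the claim.
\end{proof}

\section{Running time and approximation}
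\subsection{Running time}
Both algorithms run in polynomial time, even when $k$ is written in binary.
Appendix~\ref{app:runtime} gives the details.

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tour satisfies $c(T)\le\alpha\,\tsp(V)\le\alpha\,\opt$.

Suppose first that $k\ge n$. After the start is moved to visit $j+1$, the
prefix sums are $P_i-P_j$. They are nonnegative by the choice of $j$, and
they are at most $n$ because there are only $n$ pickups. So the algorithm
returns a route of cost at most $\alpha\,\opt$.

Now let $k<n$. By Lemmas~\ref{lem:recovery} and~\ref{lem:read}(i), each
$R_\theta$ is a route of cost $c(Z_\theta)$. Lemma~\ref{lem:average} and
\eqref{eq:flow-bound} show that the cheapest one costs at most
\[
(1+2\eta_k)\,c(T)+D\le\bigl(\alpha(1+2\eta_k)+1\bigr)\opt.
\]
For $\alpha=3/2$, the factor is $5/2+3\eta_k<13/4$ by \eqref{eq:eta}.
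\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
The tour $T$ is the cheaper of two tours, so it satisfies both
$c(T)\le\frac32\opt_r$ and \eqref{eq:discount}.

For the offset $0$, we have $v_0=r$ and $x_0\in\{0,k\}$.
By Lemma~\ref{lem:recovery}, the walk $Z_0$ visits $(r,0)$ or $(r,k)$.
Lemma~\ref{lem:read}(ii) then gives $c(R_0)=c(Z_0)$.
For $h=\lfloor k/2\rfloor$, the same lemma gives $c(R_h)\le c(Z_h)+2\rho$.
Both are routes starting at $r$. By Lemma~\ref{lem:two} and
\eqref{eq:flow-bound},
\[
\begin{aligned}
\min\{c(R_0),c(R_h)\}
&\le\frac32c(T)+D+\rho\\
&=c(T)+D+\frac12\bigl(c(T)+2\rho\bigr)\\
&\le\frac32\opt_r+\opt_r+\frac12\bigl(2\opt_r-2\rho+2\rho\bigr)
=\frac72\opt_r.
\end{aligned}
\]
\end{proof}

\appendix
\section{Omitted proofs}
\subsection{Proof of Lemma~\ref{lem:transport}}\label{app:transport}
\begin{proof}
Adding two flows adds their net outflows and their costs. Scaling a flow by
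a nonnegative factor scales both quantities. Reversing all arcs negates the
net outflow and keeps the cost, since $c$ is symmetric. This proves (i).

For (ii), send $x_i-\gamma$ units from $v_i$ to $v_{i+1}$ if
$x_i\ge\gamma$, and send $\gamma-x_i$ units in the opposite direction
otherwise. Constant vectors have net outflow zero, so this flow has net
outflow $\partial x$. Its cost is $\sum_ic_i|x_i-\gamma|$.

For (iii), every perfect matching between the copies defines a flow with
net outflow $b$ and the same cost. Conversely, decompose an integer optimal
flow into cycles and unit paths from positive copies to negative copies.
Discard the cycles and replace each path by one arc between its ends.
The result is a perfect matching, and by the triangle inequality it costs
at most $\tau(b)$.
\end{proof}

\subsection{Running time}\label{app:runtime}
In both algorithms, $N\le2n+1$. Algorithm~\ref{alg:main} tests fewer than
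$n$ offsets, and Algorithm~\ref{alg:rooted} tests at most two.

For each offset, Lemma~\ref{lem:loads} solves one minimum-cost flow problem
with $O(n)$ nodes and $O(n^2)$ arcs. Since $|t_i|\le2$, the matching in
Algorithm~\ref{alg:walk} has at most $N$ pairs. Thus $A$ contains $O(n)$
arcs. We store only these arcs and their ends, each with a load of
$O(\log(k+1))$ bits, and never build the whole state graph.There are $O(n)$ merges. Each takes $O(n^2)$ comparisons to find equal or
twin nodes, and $O(n)$ operations to reflect and concatenate.
Finally, Christofides' algorithm and the algorithm of
Theorem~\ref{thm:parity} run in polynomial time.

\section{Preemptive routes}\label{app:gap}
\subsection{Loads of a preemptive route}
A preemptive route follows a closed walk $(v_0,\ldots,v_{N-1},v_0)$ in $U$
and starts and ends empty. It may load or unload items at any visit, but it
must leave one item at each delivery and none elsewhere.
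Let $f_i\in\{0,\ldots,k\}$ be its load between $v_i$ and $v_{i+1}$.
Over all visits to a point $u$, the number of items loaded minus the number
unloaded is $\sigma_u$. By \eqref{eq:boundary},
\begin{equation}\label{eq:preemptive}
\partial f=\sigma.
\end{equation}
In particular, the walk visits every client.

\subsection{Removing preemption}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We apply our construction to the walk of the preemptive route itself.
Its items then move along the edges that also carry the correction, so the
two flows partly cancel.

Let $T$ be this walk, with the first visit to each client designated.
Lemmas~\ref{lem:loads} and~\ref{lem:recovery} hold for all service tours,
including those with repeated points. Fix an offset $\theta$ with residues
$a_i$. Put $y_i=a_i$ if $a_i\ne0$, and $y_i=f_i$ if $a_i=0$.
By \eqref{eq:preemptive}, $\sigma-\partial y=\partial(f-y)$.
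The two lemmas, together with Lemma~\ref{lem:transport}(ii) for $\gamma=0$,
give a complete closed walk $Z_\theta$ with
\[
c(Z_\theta)\le c(T)+\frac2k\,\tau\bigl(\partial(f-y)\bigr)
\le c(T)+\frac2k\sum_{i:\,a_i\ne0}c_i|f_i-a_i|.
\]
The function $z\mapsto\sum_{a=1}^{k-1}|z-a|$ is convex, and it equals
$k(k-1)/2$ at both $z=0$ and $z=k$. It is therefore at most $k(k-1)/2$ at
$z=f_i$. Each edge takes each residue for exactly one offset, so
\[
\frac1k\sum_{\theta=0}^{k-1}c(Z_\theta)
\le c(T)+\frac2{k^2}\cdot\frac{k(k-1)}2\,c(T)
=\Bigl(2-\frac1k\Bigr)c(T).
\]
Lemma~\ref{lem:read}(i) turns the cheapest walk $Z_\theta$ into a route of
the same cost.
\end{proof}

\end{document}
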